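\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\eq}{eq}
\DeclareMathOperator{\rank}{rank}

\title{Degree Bounds for Mixtures of Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when moment varieties of mixtures of $r$ product distributions are cut out in bounded degree. For $r\geq 2$ and moments of a prescribed shape, this happens exactly when the number of distinct exponents is bounded. In particular, a bound depending only on $r$ holds for the secant varieties of all hypersimplices. Such a bound also holds for the $d$-variate marginals of latent class models. The main step extends the theorem of Draisma and Kuttler on tensors of bounded rank to weight spaces of tori. For the full vector of moments of order $d$, the required degree can grow exponentially in $d$. This proves a conjecture of Alexandr, Kileel and Sturmfels.
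\end{abstract}

\maketitle

\section{Introduction}

Suppose that $n$ random variables become independent after conditioning on a hidden variable with $r$ states. Their joint moments are indexed by words $w\in\NN^n$, and they have the form
\begin{equation}\label{eq:param}
m_w \,=\, \sum_{j=1}^r \mu^{(j)}_{1w_1}\,\mu^{(j)}_{2w_2}\cdots\mu^{(j)}_{nw_n}.
\end{equation}
We let all parameters range over $\CC$. This includes the $\mu^{(j)}_{i0}$, which absorb the mixture weights. Fix a finite set $\Phi\subset\NN^n$ of moments to be observed. For $r=1$, the closure of the image of \eqref{eq:param} is a toric cone $X_\Phi\subset\CC^\Phi$. For general $r$ it is the secant variety $\sigma_r(X_\Phi)$.

Alexandr, Kileel and Sturmfels \cite{AKS} introduced two families of these varieties. One writes $X_\Phi=\cM_{n,d}$ if $\Phi$ consists of all words with sum $d$. One writes $X_\Phi=\cM_{n,\lambda}$ if $\Phi$ consists of all rearrangements of a partition $\lambda$, padded with zeros to length $n$. The equations of the secant varieties are the algebraic constraints by which the model can be tested. We measure their complexity by
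\[
\eq(Z)\,=\,\min\{D : Z \text{ is the zero set of polynomials of degree at most } D\}.
\]
This number is a lower bound for the degree needed to generate the ideal of $Z$.

\begin{example}[Hypersimplex]\label{ex:hyper}
The coordinates $m_A$ of $\cM_{n,(1^d)}$ are indexed by the $d$-subsets $A$ of $[n]$. For $d=2$, its secant varieties are the models of factor analysis. For instance, $\sigma_2(\cM_{5,(11)})$ is the quintic hypersurface known as the pentad \cite{DSS}. Given $J\subset[n]$, an integer $e$ and scalars $\xi_B$, put
\begin{equation}\label{eq:hypercontract}
m'_A \,=\, \sum_{B\subset[n]\setminus J,\ |B|=d-e}\xi_B\, m_{A\cup B}
\qquad\text{for } A\subset J,\ |A|=e .
\end{equation}
This linear map sends $\sigma_r(\cM_{n,(1^d)})$ into $\sigma_r(\cM_{|J|,(1^e)})$. Thus equations for small hypersimplices, like the pentad, pull back to equations for large ones. We shall see that the pullbacks with $|J|\leq p(r)$ cut out $\sigma_r(\cM_{n,(1^d)})$ for all $n$ and all $d$.
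\end{example}

Two kinds of degree bounds appear in \cite{AKS}. If $r$ and the order $d$ are fixed, then $\eq$ is bounded as $n$ grows. This rests on \cite{DEFM} and extends Draisma's theorem on factor analysis \cite{Dra}. If $r=1$, then much more is true: the ideal of $\cM_{n,\lambda}$ is generated in degree at most three, whatever $n$ and $\lambda$ are. This rests on the corresponding theorem for the Birkhoff polytope \cite{YOT}. Our first result says exactly how much of this uniformity survives for mixtures.

\begin{theorem}\label{thm:dichotomy}
Let $s$ be the number of distinct entries of $\lambda$, padded with zeros to length $n$.
\begin{enumerate}
\item[(a)] There is a constant $D(r,s)$ such that $\eq(\sigma_r(\cM_{n,\lambda}))\leq D(r,s)$.
\item[(b)] If $r\geq2$ then $\eq(\sigma_r(\cM_{n,\lambda}))\geq s/(2r+3)-r-2$.
\end{enumerate}
Hence, for fixed $r\geq 2$, a family of varieties $\sigma_r(\cM_{n,\lambda})$ is cut out in bounded degree if and only if $s$ is bounded on that family.
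\end{theorem}

The same method handles all moments that involve at most $d$ of the random variables. Here no restriction on the exponents is needed.

\begin{theorem}\label{thm:marginals}
For every $r$ there is a constant $D(r)$ with the following property. Let $n,d,a_1,\ldots,a_n$ be arbitrary, and let $\Phi$ be the set of words with $0\leq w_i\leq a_i$ and at most $d$ nonzero entries. Then $\eq(\sigma_r(X_\Phi))\leq D(r)$.
\end{theorem}

If the $i$th variable takes $a_i+1$ values, then these moments are linear coordinates on the collection of $d$-way marginal tables. The case $d=n$ of Theorem~\ref{thm:marginals} is the theorem of Draisma and Kuttler \cite{DK} that tensors of bounded border rank are defined in bounded degree. At the other end, $d=2$ is the setting of factor analysis. The theorem gives one bound for the entire range.

For the toric ideals of $\cM_{n,d}$, it is conjectured at the end of \cite[Section~4]{AKS} that no uniform degree bound exists. We prove this for all $r$, and we find the rate of growth.

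\begin{theorem}\label{thm:growth}
Fix $n\geq3$ and $r\geq1$. Then $\eq(\sigma_r(\cM_{n,d}))\to\infty$ as $d\to\infty$. If $n\geq 8$, or if $n\geq4$ and $r=1$, then $\eq(\sigma_r(\cM_{n,d}))=2^{\Theta(d)}$.
\end{theorem}

The uniform bounds follow from a finiteness theorem for tensors graded by an abelian group $G$. Its closest predecessors are \cite{DK}, where $G$ is trivial, and the work of Draisma and Eggermont \cite{DE}, where $G$ is finite. From these papers we take the use of contractions, and of bordered minors to solve for coordinates. Their results do not cover our varieties. The degree $d$ part of a general rank one tensor in $(\CC^2)^{\otimes n}$ has rank greater than $\min(d,n-d)$, so \cite{DK} does not apply. In \cite{DE} one contracts blocks of factors whose size grows with $|G|$, while we need $G=\ZZ^s$. The main new point is that blocks of bounded size still exist if they are adapted to the tensor being tested. As in \cite{DE,DK}, the resulting bounds are set-theoretic, and the proof gives no explicit values for $D(r,s)$ and $D(r)$.

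In Section~\ref{sec:graded} we state the finiteness theorem and deduce Theorems~\ref{thm:dichotomy}(a) and~\ref{thm:marginals}. Section~\ref{sec:blocks} collects the tools for its proof, which occupies Section~\ref{sec:finite}. Section~\ref{sec:perm} treats mixtures of Birkhoff models and proves Theorem~\ref{thm:dichotomy}(b). Section~\ref{sec:growth} proves Theorem~\ref{thm:growth}.

\section{Graded Tensors}\label{sec:graded}

Fix an abelian group $G$ and a finite collection $\cV$ of finite-dimensional $G$-graded complex vector spaces. A \emph{format} is a finite family $(V_i)_{i\in I}$ of members of $\cV$, with repetitions allowed. For $S\subset I$, the space $V_S=\bigotimes_{i\in S}V_i$ is again graded. All our tensors are homogeneous, so they lie in some graded piece $(V_I)_\gamma$.

A \emph{covector of degree $\delta$} on $S$ is a linear form $\xi$ on $V_S$ that vanishes on all graded pieces other than $(V_S)_\delta$. It defines the \emph{contraction} $\xi T\in(V_{I\setminus S})_{\gamma-\delta}$ of a tensor $T\in (V_I)_\gamma$. The \emph{flattening} $T_{S,\delta}$ is the component of $T$ in
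\[
(V_S)_\delta\otimes(V_{I\setminus S})_{\gamma-\delta},
\]
viewed as a matrix. Its column space lies in $(V_S)_\delta$. Its row space consists of the contractions $\xi T$ by covectors of degree $\delta$ on $S$. The \emph{flattening rank} of $T$ is the largest rank of any $T_{S,\delta}$. Contracting positions outside $S$ does not increase the rank of $T_{S,\delta}$.

A \emph{hereditary family} $Z$ assigns to every format and every $\gamma$ a Zariski closed subset of $(V_I)_\gamma$ containing $0$. We require that $Z$ is preserved by relabeling the positions and by all contractions.

\begin{theorem}\label{thm:finite}
Let $Z$ be a hereditary family whose members have flattening rank at most $r$. There is an integer $p$ such that a tensor, of any format and any degree, lies in $Z$ if and only if all its contractions with at most $p$ remaining factors lie in $Z$.
\end{theorem}

Here is the family we need. Fix a nonempty subset $X_V\subset V$ for every $V\in\cV$, and write $[\,\cdot\,]_\gamma$ for the component of degree $\gamma$. Let $Z_r$ be the closure of the set of tensors
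\[
\sum_{j=1}^r c_j\Bigl[\,\bigotimes_{i\in I}x_i^{(j)}\Bigr]_\gamma,
\qquad c_j\in\CC,\quad x_i^{(j)}\in X_{V_i}.
\]

\begin{corollary}\label{cor:degree}
The varieties $Z_r$ are cut out in a degree that is independent of the format and of $\gamma$.
\end{corollary}

\begin{proof}
The flattening of $[x_S\otimes x_{I\setminus S}]_\gamma$ at $(S,\delta)$ is $[x_S]_\delta\otimes[x_{I\setminus S}]_{\gamma-\delta}$. Hence $Z_r$ is hereditary, with flattening rank at most $r$. Up to relabeling, there are finitely many nonzero spaces $(V_J)_\delta$ with $|J|\leq p$. Choose equations for $Z_r$ in each of them. By Theorem~\ref{thm:finite}, their pullbacks under all contractions cut out $Z_r$ in every format. Contractions are linear, so the degrees do not grow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}(a)]
Take $G=\ZZ^s$ and $X_V=V=\CC^s$, where the $a$th basis vector has degree the $a$th unit vector. Let $\gamma$ list the multiplicities of the entries of $\lambda$. Then $Z_r\subset(V^{\otimes n})_\gamma$ equals $\sigma_r(\cM_{n,\lambda})$.
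\end{proof}

For $s=2$ the contractions are the maps \eqref{eq:hypercontract}. This proves the claim in Example~\ref{ex:hyper}.

\begin{proof}[Proof of Theorem~\ref{thm:marginals}]
Take $G=\ZZ$. Let $V^{(a)}=\CC\oplus\CC^a$, with summands of degrees $0$ and $1$, and let $X_{V^{(a)}}=V^{(a)}$. We also use a slack space $E=\CC e_0\oplus\CC e_1$, with $\deg e_i=i$ and $X_E=\{e_0+e_1\}$. Map $m\in\CC^\Phi$ to the tensor
\[
T\in\bigl(V^{(a_1)}\otimes\cdots\otimes V^{(a_n)}\otimes E^{\otimes d}\bigr)_d
\]
whose coordinate at every pair of words $(w,v)$ of total degree $d$ is $m_w$. This injective linear map identifies $\sigma_r(X_\Phi)$ with $Z_r$. If all $a_i$ equal $r$, then Corollary~\ref{cor:degree} for $\cV=\{V^{(r)},E\}$ gives a bound that depends only on $r$.

For arbitrary $a_i$, pull these equations back under all tuples of graded linear maps $\phi_i:V^{(a_i)}\to V^{(r)}$, and add the minors of size $r+1$ of the matrices $T_{\{i\},1}$. All these polynomials vanish on $Z_r$. Suppose they vanish at $T$. By the minors, there are graded maps $\phi_i$ and $\psi_i:V^{(r)}\to V^{(a_i)}$ with $(\bigotimes\psi_i\phi_i)T=T$. By the other equations, $(\bigotimes\phi_i)T\in Z_r$. Applying $\bigotimes\psi_i$ gives $T\in Z_r$.
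\end{proof}

\begin{remark}
Let $V=\CC^s$ have basis vectors of degrees $0,1,\ldots,s-1$ in $\ZZ$. Corollary~\ref{cor:degree} then bounds $\eq$ for the moments of order $d$ whose exponents are less than $s$, independently of $n$ and $d$. With $d$ slack factors, it does the same for such moments of order at most $d$.
\end{remark}

\section{Words and Blocks}\label{sec:blocks}

Choose a homogeneous basis of each $V\in\cV$, and call its elements \emph{letters}. Then $V_S$ has a basis $e_u$ indexed by \emph{words} $u$ on $S$. We write $T(u)$ for the coordinates of a tensor.

Our first lemma is standard. In the form of the finiteness of Graver bases, it underlies the theory of Markov complexity \cite{SaS}.

\begin{lemma}\label{lem:zerosum}
Let $\cD$ be a finite subset of an abelian group. There is an integer $z\geq1$ such that every finite family of elements of $\cD$ with sum zero splits into subfamilies with sum zero and size at most~$z$.
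\end{lemma}

\begin{proof}
The multiplicity vectors of the minimal nonempty families with sum zero form an antichain in $\NN^{\cD}$. This antichain is finite by Dickson's Lemma.
\end{proof}

Let $u_1,\ldots,u_c$ be words on $S$ of the same degree. Apply Lemma~\ref{lem:zerosum} to the vectors
\[
\bigl(\deg u_a(i)-\deg u_1(i)\bigr)_{a=1,\ldots,c}\in G^c,\qquad i\in S.
\]
We obtain a partition of $S$ into blocks such that the $c$ words have the same degree on each block. The size of the blocks is bounded in terms of $\cV$ and $c$. We call this a \emph{balanced partition}. If the words have degree zero, then we use the vectors $(\deg u_a(i))_a$ instead, so that the degree on each block is zero.

Assign integer weights to the letters at each position, so that distinct words on the same set have distinct total weights $\omega(u)$. The \emph{top word} of a nonzero tensor is the heaviest word in its support. The nonzero elements of a $k$-dimensional subspace have exactly $k$ top words. For a set $B$ of positions, a degree $\delta$ and $t\in\CC^*$, define the covector
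\[
\xi_{B,\delta}(t)\,=\sum_{u\text{ on }B,\ \deg u=\delta}t^{\omega(u)}e_u^* .
\]

\begin{lemma}\label{lem:top}
Let $S=R\sqcup B_1\sqcup\cdots\sqcup B_m$, and let $U\subset V_S$ be a subspace. Suppose that the top words of $U$ all have degree $\delta_j$ on $B_j$ for each $j$, and that their restrictions to $R$ are distinct. Then contraction by $\bigotimes_j\xi_{B_j,\delta_j}(t)$ is injective on $U$ for all but finitely many $t$.
\end{lemma}

\begin{proof}
Choose a basis $f_a$ of $U$ with distinct top words $u_a$ and $f_a(u_a)=1$. Contract $f_a$, multiply the coordinate of each word $v$ on $R$ by $t^{\omega(v)}$, and divide by $t^{\omega(u_a)}$. As $t\to\infty$, the result tends to $e_{u_a|_R}$. These limits are linearly independent. Hence some maximal minor of the contraction map on $U$ is a nonzero Laurent polynomial in $t$.
\end{proof}

\begin{lemma}\label{lem:trim}
For $k\geq1$ there is a constant $b=b(\cV,k)$ with the following property. If $S\neq\emptyset$ and $U\subset(V_S)_\delta$ has dimension $k$, then there are a nonempty $L\subset S$ with $|L|\leq b$ and a covector on $S\setminus L$ whose contraction is injective on $U$. If $\delta=0$, this covector can be taken of degree zero.
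\end{lemma}

\begin{proof}
Take a balanced partition for the top words of $U$. Let $L$ be a nonempty union of at most $k^2$ blocks on which these words are distinct, and apply Lemma~\ref{lem:top}.
\end{proof}

We also need a completion lemma of Draisma, Eggermont, Farooq and Meier \cite[Section~5]{DEFM}, for which we include a proof. An \emph{off-diagonal array} of order $e$ is a function on the $e$-tuples of distinct elements of a finite set $J$. Using one of the $e$ indices for the rows and the others for the columns gives a partially defined matrix. A minor is \emph{visible} if all its entries are defined.

\begin{lemma}\label{lem:complete}
For all $e,r\geq 1$ there is a constant $N(e,r)$ with the following property. If all visible minors of size $r+1$ of an off-diagonal array of order $e$ vanish, then the array extends to a tensor in $(\CC^J)^{\otimes e}$ of rank at most $N(e,r)$.
\end{lemma}

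\begin{proof}
Take $N(1,r)=1$ and use induction on $e$. The slices of the array $A$, obtained by fixing one index, inherit the hypothesis. With the first index labeling the rows, choose a nonzero visible minor of maximal size $l\leq r$. Let $i_1,\ldots,i_l$ be its rows, and let $K$ be the set of the at most $er$ indices that occur in its rows and columns. If the tuple $(i,\mathbf j)$ avoids $K$, then bordering the minor gives
\[
A(i,\mathbf j)=\sum_{a=1}^l c_a(i)\,A(i_a,\mathbf j),
\]
where the $c_a(i)$ do not depend on $\mathbf j$. Sort the remaining tuples by the place and the value of their first entry in $K$. On each of these at most $e^2r$ classes, $A$ is given by one slice. All the classes, including that of the tuples avoiding $K$, are cut out by product sets. Hence $N(e,r)=(r+e^2r)N(e-1,r)$ works.
\end{proof}

Finally, we use the Noetherianity theorem of Cohen \cite{Coh}, rediscovered in \cite{AH,HS}; see also \cite[Section~3]{DEFM}. Fix $c_0$ and $c_1$. For a finite set $J$, let $R_J$ be the coordinate ring of $\CC^{c_0}\times(\CC^{c_1})^J$.

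\begin{theorem}[Cohen]\label{thm:cohen}
Let $\cI_J\subset R_J$ be ideals such that every injection $J'\to J$ maps $\cI_{J'}$ into $\cI_J$. There is an integer $p_0$ such that every $\cI_J$ is generated by the ideals $\cI_{J'}$ with $J'\subset J$ and $|J'|\leq p_0$.
\end{theorem}

\section{Finiteness}\label{sec:finite}

This section proves Theorem~\ref{thm:finite}. Suppose the theorem is false. Then for every $\nu\in\NN$ there is a tensor $T^\nu\notin Z$ whose contractions with at most $\nu$ factors all lie in $Z$. In particular, $T^\nu$ is nonzero and has more than $\nu$ factors.

For large $\nu$, the flattening rank of $T^\nu$ is at most $r$. Indeed, suppose that some flattening has larger rank. Apply Lemma~\ref{lem:trim} to an $(r+1)$-dimensional subspace of its column space, and then to such a subspace of the row space of the contracted matrix. This gives a contraction with at most $2b(\cV,r+1)$ factors and flattening rank greater than $r$, which cannot lie in $Z$.

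Fix a nonprincipal ultrafilter on $\NN$. We drop the index $\nu$. Thus $T$, its set of positions $I$, its degree $\gamma$, and the objects we construct from them are sequences. Assertions about them are meant for all $\nu$ in some set of the ultrafilter. A number is \emph{bounded} if it is at most a constant in this sense, and a set is bounded if its size is. An unbounded number exceeds every given constant. An object that takes values in a fixed finite set may be regarded as constant.

\subsection*{Adapted blocks}
We shall group the positions into blocks and fix one covector on each block. Some care is needed. Suppose $T=e_u+e_v$, and the words $u$ and $v$ have different degrees on many blocks. Then every blockwise contraction to few blocks destroys one of the two terms. The next lemma shows that only $r$ words need protection.

A \emph{peak} is a word $u$ on $I$ of degree $\gamma$ with the following property: for some bounded set $L$ and some covector $\eta$ on $L$, the restriction $u|_{I\setminus L}$ is the top word of $\eta T$. The top word of any nonzero $\eta T$ with $L$ bounded extends to a peak. In particular, peaks exist.

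\begin{lemma}\label{lem:peaks}
Among any $r+1$ peaks, two have bounded Hamming distance.
\end{lemma}

\begin{proof}
Let $u_0,\ldots,u_r$ be peaks at pairwise unbounded distances, with associated sets $L_a$ and covectors $\eta_a$. Take a balanced partition for these words. Let $S$ be the union of the blocks that miss $L_0\cup\cdots\cup L_r$. The words $u_a|_S$ have a common degree $\delta$. They are distinct, because $I\setminus S$ is bounded. In $\eta_aT$, fix the letters outside $S$ to be those of $u_a$. The result lies in the column space of $T_{S,\delta}$, and its top word is $u_a|_S$. Hence $\rank T_{S,\delta}>r$, a contradiction.
\end{proof}

Choose a largest family $u_1,\ldots,u_c$ of peaks at pairwise unbounded distances. Then $c\leq r$, and every peak is at bounded distance from some $u_a$. Let $\cB$ be a balanced partition of $I$ for these words, and let $\delta_B$ be their common degree on $B\in\cB$. Put $\xi_B=\xi_{B,\delta_B}(t)$. For each $\nu$ we choose $t$ outside the finitely many exceptional values that arise when Lemma~\ref{lem:top} is applied to the row space of a flattening of $T$.

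From now on we regard the spaces $V_B$ as the factors of $T$, and we shift the grading of $V_B$ by $-\delta_B$. Then $T$ and all $\xi_B$ have degree zero. The \emph{type} of $B$ consists of the list of its original factors and the shift $\delta_B$. The types range over a fixed finite set. For $S\subset\cB$ we write
\[
\rho(S)=\rank T_{S,0}.
\]
A \emph{witness} for $L\subset\cB$ is a set $R\subset\cB\setminus L$ such that $\rho(L)$ is unchanged when all blocks $B$ outside $L\cup R$ are contracted by $\xi_B$.

\begin{lemma}\label{lem:witness}
For every constant $b$ there is a constant $h$ such that every $L\subset\cB$ with $|L|\leq b$ has a witness of size at most $h$.
\end{lemma}

\begin{proof}
For each $\nu$, choose the set $L$ with $|L|\leq b$ whose smallest witness is largest. It suffices to find a bounded witness for this $L$. The row space of $T_{L,0}$ has at most $r$ top words. Each of them extends to a peak, so it agrees with some $u_a$ outside a bounded set. Hence these top words have degree zero on all but a bounded set of blocks. Let $R$ consist of the exceptional blocks, together with at most $r^2$ further blocks that distinguish the top words. By Lemma~\ref{lem:top}, $R$ is a witness.
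\end{proof}

\subsection*{A bounded window}
Let $b$ be a constant that works in Lemma~\ref{lem:trim} for the block types and for all dimensions up to $r+1$. Let $h$ be given by Lemma~\ref{lem:witness}. A \emph{$k$-set} is a nonempty $L\subset\cB$ with $|L|\leq b$ and $\rho(L)\geq k$. Every nonempty $S$ with $\rho(S)\geq k$ contains a $k$-set. For $k\geq 1$ this follows from the degree zero case of Lemma~\ref{lem:trim}, applied within the column space of $T_{S,0}$.

Let $k\in\{0,\ldots,r\}$ be maximal such that there is an unbounded number of pairwise disjoint $k$-sets. The value $0$ qualifies, since $\cB$ is unbounded. The union $F$ of a maximal family of disjoint $(k+1)$-sets is bounded, and
\begin{equation}\label{eq:stable}
\rho(S)\leq k\qquad\text{for all nonempty } S\subset\cB\setminus F.
\end{equation}

We next choose coordinates in which each $\xi_B$ is a letter. Fix a finite-dimensional graded space $W$ that contains the space of each block type as a graded subspace. Fix a homogeneous basis of $W$, including a letter $0$ of degree zero. For each $B$, choose a graded automorphism $g_B$ of $W$ such that $e_0^*\circ g_B^{-1}$ restricts to $\xi_B$ on $V_B$. Set
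\[
T'=\Bigl(\bigotimes_B g_B^{-1}\Bigr)T\,\in\, W^{\otimes\cB}.
\]
This does not change the ranks of the flattenings. Contraction by $\xi_B$ now amounts to placing the letter $0$ at $B$. Whenever we specify a word on only some blocks, the other letters are understood to be $0$.

Let $\cD$ be the set of degrees of words in at most $|F|+b+h$ letters of $W$. Let $z$ be the constant of Lemma~\ref{lem:zerosum} for $\cD$, and put $q=z|\cD|+1$.

Take unboundedly many disjoint $k$-sets $L$, each with a witness $R$ of size at most $h$. The sets $L\cup R$ have size at most $b+h$, and each of them occurs at most $b+h$ times. By the Sunflower Lemma \cite{ER}, we can choose $q+|F|+b+h$ of them whose pairwise intersections all coincide. Let $C$ be the union of $F$ and this common intersection, so $|C|\leq|F|+b+h$. At most $|C|$ of the chosen sets $L$ meet $C$. Discarding these, we retain $L_1,\ldots,L_q$, with witnesses $R_1,\ldots,R_q$, such that
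\[
C,\quad L_1,\ldots,L_q,\quad P_1=R_1\setminus C,\ \ldots,\ P_q=R_q\setminus C
\]
are pairwise disjoint. Let $\Omega$ be their union. For each $j$ there are words $\alpha_{j1},\ldots,\alpha_{jk}$ on $L_j$ and $\beta_{j1},\ldots,\beta_{jk}$ on $R_j$, all of degree zero, such that
\[
\Delta_j=\det\bigl(T'(\alpha_{ja}\beta_{ja'})\bigr)_{1\leq a,a'\leq k}\neq0 .
\]
For $k=0$ this determinant is $1$. Since $\Omega$ is bounded, we can label it so that all these subsets and words are constant. We view $\Delta=\Delta_1\cdots\Delta_q$ as a fixed polynomial.

For any finite set $J$, let $Y_J$ be the set of tensors of degree zero in $W^{\otimes(\Omega\sqcup J)}$ that have flattening rank at most $r$, satisfy $\rho(S)\leq k$ for all nonempty $S$ disjoint from $C$, and satisfy $\Delta\neq0$. These sets do not depend on $\nu$. For $J'\subset J$, placing the letter $0$ on $J\setminus J'$ maps $Y_J$ into $Y_{J'}$. By \eqref{eq:stable}, our tensor $T'$ lies in $Y_{\cB\setminus\Omega}$.

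The \emph{size} of a word on $\Omega\sqcup J$ is the number of its nonzero letters in $J$.

\begin{proposition}\label{prop:solve}
On $Y_J$, every coordinate is a polynomial in $1/\Delta$ and the coordinates of size at most $2z$.
\end{proposition}

\begin{proof}
Coordinates of nonzero degree vanish. Let $w$ be a word of degree zero and size greater than $2z$. By induction, it suffices to express its coordinate through $1/\Delta$ and coordinates of smaller size.

Consider the following \emph{pieces}: the set $C$, the sets $L_j$, the sets $P_j$, and the singletons in $J$ at which $w$ is nonzero. The degrees of $w$ on the pieces lie in $\cD$ and sum to zero. Split the pieces into groups of at most $z$ pieces, each group having degree zero.

We arrange that some group contains a set $L_j$, but neither $C$ nor $P_j$. By the choice of $q$, there are $z+1$ indices $j$ for which $w$ has the same degree on $L_j$. For one of these indices, say $i$, the group $\Pi$ of $L_i$ does not contain $C$. Since $\Pi$ has at most $z$ pieces, another of these indices $j$ has $L_j\notin\Pi$ and $P_j\notin\Pi$. Exchange $L_i$ and $L_j$ between their groups. All groups still have degree zero, and $\Pi$ is now as desired.

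The groups of $C$ and $P_j$ together contain fewer than $2z$ of the singletons from $J$. So some other group $\Pi'$, possibly equal to $\Pi$, contains such a singleton. Let $S$ be the union of the pieces in $\Pi$ and $\Pi'$. Then $S$ contains $L_j$ and misses $C\cup R_j$, and $w|_S$ has degree zero. Moreover, $S$ contains some but not all of the positions in $J$ at which $w$ is nonzero.

In the flattening at $(S,0)$, take the rows $\alpha_{j1},\ldots,\alpha_{jk},w|_S$ and the columns $\beta_{j1},\ldots,\beta_{jk},w|_{S^c}$. This minor vanishes on $Y_J$, because $\rho(S)\leq k$. Its corner entry is the coordinate of $w$, with cofactor $\Delta_j$. All other entries have smaller size, so we can solve for the corner.
\end{proof}

\subsection*{Conclusion of the proof}
Let $Q\in Y_J$. Fix a word $\alpha$ on $\Omega$ and nonzero letters $a_1,\ldots,a_e$, where $1\leq e\leq2z$. They define the off-diagonal array
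\[
(i_1,\ldots,i_e)\,\mapsto\, Q(\alpha;\ a_1\text{ at }i_1,\ \ldots,\ a_e\text{ at }i_e).
\]
Consider a visible submatrix whose rows are the values $i_l\in S$. Unless it is zero, it is a submatrix of $Q_{S,\deg a_l}$, possibly with repeated columns. So its rank is at most $r$. By Lemma~\ref{lem:complete}, the array has the form
\begin{equation}\label{eq:code}
\sum_{x=1}^{N(e,r)} y_{i_1}^{x,1}\,y_{i_2}^{x,2}\cdots y_{i_e}^{x,e}.
\end{equation}
The number of these arrays is a constant.

Now consider a triple $(Q,\tau,g)$, where $Q\in Y_J$, and where $\tau$ and $g$ assign a type and a graded automorphism of $W$ to each element of $\Omega\sqcup J$. Number the types by distinct integers. A \emph{code} of the triple is a point $y\in\CC^{c_0}\times(\CC^{c_1})^J$ of the following kind. The component at $i\in J$ lists $\tau_i$, the entries of $g_i$, and the numbers $y_i^{x,l}$ from one representation \eqref{eq:code} of each array. The component in $\CC^{c_0}$ lists the coordinates of $Q$ of size zero, and the values of $\tau$ and $g$ on $\Omega$. Here $c_0$ and $c_1$ are constants. By Proposition~\ref{prop:solve}, the tensor
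\[
T(y)=\Bigl(\bigotimes_i g_i\Bigr)Q
\]
is given, on the set of codes, by polynomials in $y$ and $1/\Delta$.

Call a code \emph{good} if $T(y)$ lies in the tensor product of the subspaces of types $\tau_i$ and, as a tensor in the original factors, belongs to $Z$. Restricting a good code to a subset of $J$ gives a good code. Indeed, this contracts $T(y)$ by the covectors $e_0^*\circ g_i^{-1}$, and $Z$ is hereditary. Hence the vanishing ideals $\cI_J$ of the sets of good codes satisfy the hypothesis of Theorem~\ref{thm:cohen}. The resulting integer $p_0$ does not depend on $\nu$.

Return to our tensor $T$. Let $J=\cB\setminus\Omega$, and let $y$ be a code of $T'$ with its types and automorphisms, so $T(y)=T$. The restriction of $y$ to at most $p_0$ elements of $J$ encodes a contraction of $T$. The number of original factors of this contraction is at most a constant. For large $\nu$, all these restrictions are therefore good. By Theorem~\ref{thm:cohen}, the ideal $\cI_J$ vanishes at $y$.

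Let $f$ be any polynomial on $W^{\otimes\cB}$ that vanishes on the variety $Z$ in the format and degree of $T$. For large $M$, the function $\Delta^M f(T(\cdot))$ on codes is the restriction of a polynomial. Multiply it by a polynomial in the type coordinates that is $1$ at the types of $y$ and $0$ at all other assignments of types. The product lies in $\cI_J$, so it vanishes at $y$. Since $\Delta\neq0$, we get $f(T)=0$. Thus $T\in Z$. This contradiction proves Theorem~\ref{thm:finite}. \qed

\section{Permutation Data}\label{sec:perm}

We turn to lower bounds. A subset $\Psi\subset\Phi$ is a \emph{face} if there are real functions $f_i$ such that $\sum_i f_i(w_i)\geq0$ on $\Phi$, with equality exactly on $\Psi$. For example, restricting the allowed letters at each position gives a face. Note also that renaming the letters at a position does not change $X_\Phi$.

\begin{lemma}\label{lem:face}
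If $\Psi$ is a face of $\Phi$, then $\eq(\sigma_r(X_\Psi))\leq\eq(\sigma_r(X_\Phi))$.
\end{lemma}

\begin{proof}
The coordinate projection maps $X_\Phi$ into $X_\Psi$. Scaling $\mu_{ia}$ by $t^{f_i(a)}$ and letting $t\to0^+$ shows that $X_\Psi\subset X_\Phi$. Hence $\sigma_r(X_\Phi)\cap\CC^\Psi=\sigma_r(X_\Psi)$.
\end{proof}

To control limits we use the classical method of simultaneous diagonalization.

\begin{lemma}\label{lem:isolate}
Let $t_1,\ldots,t_r$ be nonzero vectors in a space $U$, with $t_1$ proportional to none of the others. Suppose a sequence of tensors $\sum_{l=1}^r x_l\otimes b_l\otimes c_l$ in $U\otimes\CC^r\otimes\CC^r$ converges to $\sum_{a=1}^r t_a\otimes e_a\otimes e_a$. Then, along a subsequence, one summand converges to $t_1\otimes e_1\otimes e_1$.
\end{lemma}

\begin{proof}
Apply two general linear forms on $U$ to get matrices $M_0$ and $M_1$. Eventually $M_0$ is invertible, and then the $b_l$ are a basis of eigenvectors of $M_1M_0^{-1}$. This matrix tends to a diagonal matrix whose first eigenvalue is simple. The corresponding spectral projector tends to the projector onto $e_1$. Applied to the second tensor factor, it selects a single summand.
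\end{proof}

The next proof encodes a coloring problem that becomes solvable when any one element is removed. The link between colorings and secant varieties is due to Sturmfels and Sullivant \cite{StS}, who developed it for monomial ideals.

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}(b)]
Fix the letters in $n-s$ positions so that one copy of each value remains. By Lemma~\ref{lem:face}, it suffices to treat the Birkhoff variety $X$. Its coordinates are $m_\pi=\prod_v\mu_{v,\pi(v)}$, for the permutations $\pi$ of an $s$-element set. Let $m>r$ satisfy
\[
m\equiv1 \pmod r\qquad\text{and}\qquad (2r+3)m+1\leq s.
\]
We show that $\eq(\sigma_r(X))\geq m$. The largest such $m$ gives the stated bound. If there is no such $m$, that bound is negative.

For $j=1,\ldots,m$, put $K_j=\{j,j+1,\ldots,j+r-1\}\subset\ZZ/m$. Build a directed graph on a root $o$ and vertices $v_j,v_j'$ for $1\leq j\leq m$. For each $a\in\ZZ/m$, draw a cycle $\pi_a$ as follows. It starts at $o$, visits $v_j$ and then $v'_j$ for each of the $r$ indices $j$ with $a\in K_j$, in increasing order, and returns to $o$. Subdivide each of its $2r+1$ arcs by a new vertex. In total we use $(2r+3)m+1\leq s$ vertices. We regard a directed cycle as the permutation that fixes all other elements.

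Suppose that $A\subset\ZZ/m$ meets each $K_j$ at most once. Then the cycles $\pi_a$ with $a\in A$ share only the root. Set $\mu_{vv}=1$ for $v\neq o$, let the parameters on the arcs of these cycles be arbitrary, and set all others to zero. This shows that the span of the $e_{\pi_a}$ with $a\in A$ lies in $X$.

The residue classes modulo $r$ split $\{1,\ldots,m-1\}$ into $r$ such sets $A$. After a rotation, the same holds for the complement of any element of $\ZZ/m$. So $\sigma_r(X)$ contains all $m$ coordinate hyperplanes of the span of $e_{\pi_1},\ldots,e_{\pi_m}$. Every equation of $\sigma_r(X)$ of degree less than $m$ therefore vanishes on this span, and in particular at $T=\sum_a e_{\pi_a}$.

It remains to show that $T\notin\sigma_r(X)$. Suppose $T$ is a limit of sums $x_1+\cdots+x_r$, where each $x_l\in X$ is given by nonzero parameters. Fix $j$. For $a,b,c\in K_j$, let $\pi_{abc}$ be the cycle that follows $\pi_a$ from $o$ to $v_j$, then $\pi_b$ to $v_j'$, and then $\pi_c$ back to $o$. For any cycle $\pi$ we have
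\[
m_\pi=\Bigl(\prod_v\mu_{vv}\Bigr)\prod_{v\to v'\text{ in }\pi}\frac{\mu_{vv'}}{\mu_{vv}} .
\]
Hence the coordinates $\pi_{abc}$ of $x_l$ form an $r\times r\times r$ tensor of rank one. The same coordinates of $T$ form the tensor $\sum_{a\in K_j} e_a\otimes e_a\otimes e_a$. By Lemma~\ref{lem:isolate}, after passing to a subsequence, the $r$ summands converge to these $r$ terms in some order. We may assume this for all $j$ at once.

Thus for each $a$ there is a unique index $\chi(a)\in[r]$ with $x_{\chi(a)}(\pi_a)\to1$, and $\chi$ maps every $K_j$ bijectively to $[r]$. Comparing $K_j$ with $K_{j+1}$ gives $\chi(j+r)=\chi(j)$. Since $r$ and $m$ are coprime, $\chi$ is constant. This is impossible for $r\geq2$.
\end{proof}

\section{Growth in the Order}\label{sec:growth}

We prove Theorem~\ref{thm:growth} by exhibiting suitable faces. The approach is in the spirit of the universality theorem of De Loera and Onn for three-way tables \cite{DO}. A face for $\cM_{n,d}$ is also a face for all larger $n$ and $d$: append zeros, and add a constant to all letters in one position.

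\begin{proposition}\label{prop:unbounded}
For each $r\geq1$ we have $\eq(\sigma_r(\cM_{3,d}))\to\infty$ as $d\to\infty$.
\end{proposition}

\begin{proof}
Fix $D$. We first find an induced subgraph $(V,E)$ of a cube $\{0,1\}^k$ with no cycle of length at most $2D$ and with
\begin{equation}\label{eq:dense}
|E|>r(2|V|+k).
\end{equation}
We use the deletion method. Keep each vertex independently with probability $K/k$, where $K=4r+2$. The expected value of $|E|-2r|V|$ is then $2^kK/k$. A cycle of length $2l$ uses at most $l$ directions, so the cube has $O(2^kk^l)$ such cycles. Since $l\geq2$, the expected number of surviving cycles of length at most $2D$ is $O(2^k/k^2)$. Given that such a cycle survives, each of its vertices has expected degree at most $2D+K$. So deleting the vertices of all these cycles costs $O(2^k/k^2)$ edges in expectation. For large $k$, some outcome satisfies \eqref{eq:dense}.

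Put $\langle x\rangle=\sum_{i=1}^k x_i3^i$, and let $d\geq3^{k+1}$. In the three positions, allow the letters $\langle x\rangle$, $3^i$ and $d-\langle y\rangle$ respectively, where $x,y\in V$ and $i\in[k]$. They sum to $d$ exactly when $y=x+e_i$. This gives a face $\Psi$ indexed by $E$, with parametrization $m_{xy}=a_xb_ic_y$. By \eqref{eq:dense}, $\sigma_r(X_\Psi)$ is a proper subvariety of $\CC^E$.

Suppose it has a nonzero equation of degree at most $D$. We may take this equation to be homogeneous for the torus that scales the $a_x$ and $c_y$. Then all its monomials involve the same set of at most $2D$ vertices. These vertices induce a forest. On the edges of a forest, the products $a_xc_y$ take arbitrary nonzero values, a contradiction. Hence $\eq(\sigma_r(X_\Psi))>D$, and Lemma~\ref{lem:face} applies.
\end{proof}

The next construction is a Lawrence lifting \cite[Chapter~7]{Stu} of a circuit with large entries.

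\begin{proposition}\label{prop:exp}
For every $m\geq1$ there is a face $\Psi$ for $\cM_{4,d}$, with $d=O(m)$, such that $X_\Psi$ is a hypersurface of degree greater than $2^m$.
\end{proposition}

\begin{proof}
We define a set of triples on three classes of vertices. The first class consists of $p_j$ and $q_j$ for $0\leq j\leq m$. For each $j<m$, take a hexagon on new vertices that alternate between the second and third classes, and give its edges alternating signs. Extend the three positive edges to triples by $p_j,p_j,q_{j+1}$, and the three negative edges by $q_j,q_j,p_{j+1}$. For $j=0$ and for $j=m$, add a positive triple $(p_j,x,y)$ and a negative triple $(q_j,x,y)$, with new vertices $x,y$.

Consider a linear relation among the incidence vectors of the triples. By the second and third classes, its coefficients are the signs times a constant $c_j$ on the $j$th hexagon, and the signs times constants $a$ and $a'$ on the two pairs. The first class gives
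\[
a=-2c_0,\qquad c_{j-1}=2c_j\quad(0<j<m),\qquad a'=c_{m-1}.
\]
So the lattice of relations is generated by one vector $\mathbf c$, which has an entry $\pm2^m$.

Let $\Psi$ consist of the words $\bigl((v_1,\epsilon),(v_2,\epsilon),(v_3,\epsilon),e\bigr)$, where $e=(v_1,v_2,v_3)$ is a triple and $\epsilon\in\{0,1\}$. Its lattice of relations is generated by $(\mathbf c,-\mathbf c)$. Thus $X_\Psi$ is a hypersurface of degree $\|\mathbf c\|_1>2^m$.

We now realize $\Psi$ as a face. Give level $\ell=j$ to $p_j$ and $q_j$, and to the triples and new vertices introduced for the index $j$. In a triple $e$, the first vertex has level $\ell(e)$ or $\ell(e)+1$, and the other two have level $\ell(e)$. Each level has at most ten vertices. So there is a coloring $\theta$ of the vertices by $0,\ldots,29$ in which distinct vertices of the same color have levels at least $3$ apart. Put $M=5\cdot30^3$ and $d=3M(m+1)$. Name the letters by the nonnegative integers
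\[
n_i(v,\epsilon)=M\ell(v)+5\cdot30^{i-1}\theta(v)+\kappa_i(\epsilon)\quad(i=1,2,3),
\qquad
n_4(e)=d-\sum_{i=1}^3n_i(v_i,0),
\]
where $\kappa_1(\epsilon)=\kappa_2(\epsilon)=\epsilon$ and $\kappa_3(\epsilon)=2-2\epsilon$. These four maps are injective. For $n_4$, note that the sum of the three levels determines $\ell(e)$, and the three colors then determine $e$.

Compare digits. The letters $(v_i',\epsilon_i)$ and $e=(v_1,v_2,v_3)$ sum to $d$ if and only if $\epsilon_1=\epsilon_2=\epsilon_3$, each $v'_i$ has the color of $v_i$, and the differences $\delta_i=\ell(v_i')-\ell(v_i)$ sum to zero. In that case either $v_i'=v_i$ or $|\delta_i|\geq3$. Hence
\[
\sum_{i=1}^3\ell(v_i')^2-\sum_{i=1}^3\ell(v_i)^2
=\sum_{i=1}^3\delta_i\bigl(\delta_i+2\ell(v_i)-2\ell(e)\bigr)\,\geq\,0,
\]
with equality exactly when $v'_i=v_i$ for all $i$. The left side is a sum of functions of single letters. So $\Psi$ is a face of a face, and hence a face.
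\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
The first assertion follows from Proposition~\ref{prop:unbounded}. Proposition~\ref{prop:exp} gives the exponential lower bound for $r=1$ and $n\geq4$.

For general $r$, take $n=8$. Multiply the letters in Proposition~\ref{prop:exp} by $4r^2$. Allow the letters $0,\ldots,r-1$ in positions five and six, and their multiples by $2r$ in positions seven and eight. Prescribe the sum $4r^2d+2r(r-1)+(r-1)$. Comparing digits in base $2r$, we obtain a face whose variety $X'$ consists of the tensors $x\otimes b\otimes c$ with $x\in X_\Psi$ and $b,c\in\CC^r$. Fix a nonzero $x\in X_\Psi$, and consider the affine map
\[
T\,\mapsto\, T\otimes e_1\otimes e_1+\sum_{a=2}^r x\otimes e_a\otimes e_a .
\]
It sends $X_\Psi$ into $\sigma_r(X')$. If $T\notin X_\Psi$, then $T$ is not a multiple of $x$, and Lemma~\ref{lem:isolate} shows that its image is not in $\sigma_r(X')$. So equations for $\sigma_r(X')$ pull back to equations for $X_\Psi$. Therefore $\eq(\sigma_r(X'))>2^m$, and this occurs in order $O(r^2m)$.

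For the upper bound, \eqref{eq:param} is a map of degree $n$ in $rn(d+1)$ parameters. By B\'ezout's Theorem, $\sigma_r(\cM_{n,d})$ has degree at most $n^{rn(d+1)}$. An irreducible variety is cut out by polynomials whose degree is at most its own \cite{Hei}. This gives the bound $2^{O(d)}$.
\end{proof}

\end{document}
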